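\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Capac}{cap}
\DeclareMathOperator{\RE}{Re}

\title{Functions omitting a sequence of values: sharp growth of means and coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(z)=\sum a_nz^n$ be holomorphic in the unit disc and omit values $w_k$ whose moduli increase to infinity and satisfy $\sum\log^2|w_{k+1}/w_k|<\infty$. We prove that $a_n=\Oh(n)$ and that the integral means of $f$ of every order $p>1/2$ grow no faster than those of the Koebe function. This solves Problem 5.2 of Hayman's 1967 collection. The condition on the moduli is necessary as well as sufficient. We also find asymptotic formulas for the means and the coefficients. The results apply to every Koenigs domain other than the plane, and the method extends the bound $1/2$ for the Hardy number of regular Koenigs domains to domains with no translation structure.
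\end{abstract}
\maketitle

\section{Introduction}

The growth of a holomorphic function $f(z)=\sum a_nz^n$ in the unit disc $\D$ is measured by its integral means
$$M_p(r,f)=\Big(\int_\T|f(r\xi)|^p\,dm(\xi)\Big)^{1/p},\qquad M_\infty(r,f)=\max_{|z|=r}|f(z)|,$$
where $m$ is normalized arc length on the unit circle $\T$. Hansen's \emph{Hardy number} $\h(\Omega)$ of a domain \cite{Hansen} is the supremum of the $p>0$ for which these means are bounded for every holomorphic $f\colon\D\to\Omega$, and is $0$ if there is no such $p$. The model is the Koebe function $z/(1-z)^2$, which omits a ray. Its means are bounded exactly when $p<1/2$, and it satisfies the sharp estimates
\begin{equation}\label{eq:koebe}
M_p(r,f)=\Oh\big((1-r)^{1/p-2}\big)\quad(p>1/2),\qquad a_n=\Oh(n).
\end{equation}

How small can the omitted set be if it is to force this behaviour? Contreras, Cruz-Zamorano, Kourou and Rodr\'iguez-Piazza \cite{CCKR} considered \emph{Koenigs domains}, those with $\Omega+1\subseteq\Omega$. They proved that $\h(\Omega)\ge1/2$ if $\Omega$ is \emph{regular}, meaning that its complement has positive logarithmic capacity. A domain with polar complement has Hardy number zero, and recent work on such domains uses the Bergman number instead \cite{BC,BK}. For example, Betsakos and Karamanlis \cite{BK} show that this number is $1/2$ when the omitted set is a sequence of negative numbers tending to $-\infty$ with bounded gaps. This identifies an exponent, but does not give \eqref{eq:koebe}.

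The problem of proving \eqref{eq:koebe} for functions that omit only a sequence goes back to Littlewood; see \cite[Chapter 5]{HL} for the history. Let $0<r_0<r_1<\cdots$ tend to infinity, put
$$\eps_k=\log(r_{k+1}/r_k),$$
and let $\F$ be the class of holomorphic functions in $\D$ that omit at least one value on each circle $|w|=r_k$. Nothing is assumed about the arguments of these values. For $f\in\F$, Cartwright showed that $M_\infty(r,f)=\Oh((1-r)^{-2-\eps})$ for all $\eps>0$ if $\eps_k\to0$. Hayman showed that $M_\infty(r,f)=\Oh((1-r)^{-2})$ if $\sum\eps_k^2<\infty$. Means and coefficients proved harder. Baernstein's symmetrization theorem \cite{Ba} gives \eqref{eq:koebe} when a value is omitted on \emph{every} large circle. Baernstein and Rochberg \cite{BR} obtained $a_n=\Oh(n^{1+\eps})$ under Cartwright's hypothesis. The bound $a_n=\Oh(n)$ was also known under additional restrictions on both the arguments and the spacing of the omitted values \cite[Problem 5.4]{HL}.

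In 1967 Hayman asked whether $\sum\eps_k^2<\infty$ alone implies $M_1(r,f)=\Oh((1-r)^{-1})$ and $a_n=\Oh(n)$ \cite[Problem 5.2]{HL}. To our knowledge the question has remained open. We show that the answer is yes.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item $\sum_k\eps_k^2<\infty$.
\item $a_n=\Oh(n)$ for every $f\in\F$.
\item For every $p>1/2$, each $f\in\F$ satisfies $M_p(r,f)=\Oh((1-r)^{1/p-2})$.
\item For some $p>1/2$, each $f\in\F$ satisfies $M_p(r,f)=\Oh((1-r)^{1/p-2})$.
\end{enumerate}
\end{theorem}

The new part is the sufficiency of (a). Its necessity expresses the sharpness of Hayman's bound for $M_\infty$, and we include a short proof. Under (a) we can also find the main terms. The next result is the analogue for $\F$ of Hayman's regularity theorem for univalent functions \cite{Hreg}, with a sum over boundary points in place of the single direction of maximal growth.

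\begin{theorem}\label{thm:asymp}
Suppose that $\sum\eps_k^2<\infty$ and $f\in\F$. Then $\alpha(\xi)=\lim_{r\to1}(1-r)^2|f(r\xi)|$ exists for every $\xi\in\T$. For every $p>1/2$,
$$\lim_{r\to1}(1-r)^{2p-1}M_p(r,f)^p=\frac1{2\pi}\int_\R\frac{dy}{(1+y^2)^p}\ \sum_{\xi\in\T}\alpha(\xi)^p<\infty.$$
Moreover, if $\vartheta_n(\xi)$ denotes an argument of $f((1-1/n)\xi)$, then
$$\frac{a_n}{n}=\sum_{\xi\in\T}\alpha(\xi)\,e^{i\vartheta_n(\xi)}\,\xi^{-n}+o(1).$$
\end{theorem}

A Koenigs domain that omits $w$ also omits $w-1,w-2,\dots$, and for these points $\eps_k=\Oh(1/k)$. So \eqref{eq:koebe} and Theorem \ref{thm:asymp} hold for all functions with values in a Koenigs domain $\Omega\ne\C$, regular or not.

Both theorems rest on an estimate for the distribution of $|f|$ on circles. Write $S(R)=\sum_{r_k\le R}\eps_k^2$.

\begin{theorem}\label{thm:dist}
Suppose that $r_0=1$ and $\eps_k\le1$ for all $k$. Let $f\in\F$ with $|f(0)|\le1/2$. For every $s>1$ there is $C_s$, depending only on $s$, such that
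$$m\{\xi\in\T:|f(r\xi)|\ge R\}\le C_s\,e^{C_sS(R)}\,R^{-s/2}(1-r)^{1-s},\qquad R>1,\quad 0<r<1.$$
\end{theorem}

The value $s=1$ would correspond to the harmonic measure bound $\Oh(R^{-1/2})$ of \cite{CCKR}, which is false when the omitted set is countable. We replace harmonic functions by solutions of $\Delta u=s(s-1)\lambda^2u$, where $\lambda$ is the hyperbolic density, since this equation does detect isolated boundary points. We estimate the solutions with Carleman's method \cite{Ca} and Weitsman's symmetrization theorem \cite{We}. The main new step is an eigenvalue inequality with the exact leading constant, Lemma \ref{lem:eigen}.

If the omitted points are thickened to sets of very small positive capacity, Carleman's method also works at $s=1$.

\begin{theorem}\label{thm:hardy}
Put $d_k=r_{k+1}-r_k$ and suppose that $d_{k+1}/d_k\to1$. Let $\Omega$ be a domain whose complement contains non-polar compact sets $E_k\subseteq\overline{D(w_k,d_k)}$, where $|w_k|=r_k$. If $\eps_k\log(2d_k/\Capac E_k)\to0$, then $\h(\Omega)\ge1/2$.
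\end{theorem}

The integer translates of one non-polar set give the theorem of \cite{CCKR}. With the same spacing, the sets may be placed in arbitrary directions and have capacity $e^{-o(k)}$.

Section \ref{sec:prelim} collects the tools. Theorem \ref{thm:dist} is proved in Section \ref{sec:dist}, and Theorems \ref{thm:main}, \ref{thm:asymp} and \ref{thm:hardy} in Sections \ref{sec:main}, \ref{sec:asymp} and \ref{sec:hardy}.

\begin{notation}
The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. In Sections \ref{sec:prelim} and \ref{sec:dist} they are absolute, while $C_s$ may depend on $s$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The hyperbolic metric}
We normalize the hyperbolic density by $\lambda_\D(z)=2/(1-|z|^2)$, so that $\Delta\log\lambda_\Omega=\lambda_\Omega^2$. The Schwarz--Pick lemma gives $(\lambda_\Omega\circ f)|f'|\le\lambda_\D$ for holomorphic $f\colon\D\to\Omega$, and shows that $\lambda_\Omega$ decreases as $\Omega$ grows. If $a,b\notin\Omega$ are distinct, then \cite{Hempel}
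\begin{equation}\label{eq:landau}
\frac1{\lambda_\Omega(w)}\le|w-a|\Big(C+\Big|\log\frac{|w-a|}{|b-a|}\Big|\Big).
\end{equation}
In particular $\lambda_\Omega(w)\ge c/|a-b|$ when $|w-a|\le C|a-b|$. If $\C\setminus\Omega$ is finite, then
\begin{equation}\label{eq:cusp}
\lim_{w\to a}\lambda_\Omega(w)|w-a|\log\frac1{|w-a|}=1\quad(a\notin\Omega),\qquad\lim_{w\to\infty}\lambda_\Omega(w)|w|\log|w|=1.
\end{equation}
Finally, if $P$ is the real part of a conformal map of $\Omega$ onto the right half-plane, then $|\nabla P|=\lambda_\Omega P$, and therefore
\begin{equation}\label{eq:power}
\Delta P^s=s(s-1)\lambda_\Omega^2P^s.
\end{equation}

\subsection{Logarithmic coordinates}
Given points $w_k$ with $|w_k|=r_k$, put
$$D=\C\setminus\{w_k:k\ge0\},\qquad D^*=\C\setminus\{-r_k:k\ge0\}.$$
We write $w=e^{x+i\theta}$ with $|\theta|\le\pi$, and set $\delta=\pi-|\theta|$, $x_k=\log r_k$ and $I_k=[x_k,x_{k+1}]$. In these coordinates the hyperbolic densities of $D$, $D^*$ and $\C\setminus(-\infty,0]$ are
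$$\Lambda(x,\theta)=|w|\lambda_D(w),\qquad\Lambda_*(x,\theta)=|w|\lambda_{D^*}(w),\qquad\Lambda_0(\theta)=\frac1{2\cos(\theta/2)}.$$
Note that $1/\delta\le\Lambda_0\le\pi/(2\delta)$. In the strip $|\theta|<\pi$ define $\Phi=\log(\Lambda_0/\Lambda_*)$. Then
\begin{equation}\label{eq:Phi}
\Phi\ge0,\qquad\Delta\Phi=\Lambda_0^2(1-e^{-2\Phi}).
\end{equation}

\subsection{Symmetrization}
The following is a case of Weitsman's theorem \cite{We}. We include a proof of the form we need, by Solynin's polarization method \cite{So}.

\begin{lemma}\label{lem:sym}
Let $x\notin\{x_k\}$ and let $T\subseteq[-\pi,\pi]$ have measure $2t$. Then
$$\int_T\log\Lambda(x,\theta)\,d\theta\ge\int_{-t}^t\log\Lambda_*(x,\theta)\,d\theta.$$
Consequently $\Lambda(x,\theta)\ge\Lambda_*(x,0)$ wherever $\Lambda$ is defined.
\end{lemma}

\begin{proof}
Let $Z$ be a finite set of at least two nonzero points with distinct moduli. Let $\ell$ be a line through $0$ other than $\R$, let $H$ be the open half-plane bounded by $\ell$ that contains $1$, and let $w'$ be the reflection of $w$ in $\ell$. Form $Z'$ from $Z$ by reflecting the points of $Z\cap H$. Put $u=-\log\lambda_{\C\setminus Z}$ and $v=-\log\lambda_{\C\setminus Z'}$, so that $\Delta u=-e^{-2u}$ and $\Delta v=-e^{-2v}$. We claim that
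$$h_1=u(w)-v(w),\qquad h_2=u(w')-v(w),\qquad h_3=u(w)+u(w')-v(w)-v(w')$$
are nonpositive on $\overline H$.

By \eqref{eq:cusp}, all three tend to $0$ at infinity and at the points of $Z\cap\ell$. At a point $w\in H$ with $w\in Z$ or $w'\in Z$, one of $h_1,h_2$ tends to $-\infty$, while the other is smooth and has the same limit as $h_3$. Thus $\max_ih_i$ extends continuously to $\overline H$. Suppose it has a positive maximum at $w$. If $w\in H$, this maximum is not attained by $h_1$ or $h_2$, because these have positive Laplacian where they are positive. On $\ell$ we have $h_3=2h_1=2h_2$. So in all cases $w,w'\notin Z$, and the symmetric function $h_3$ has a local maximum at $w$, with $h_3\ge h_1,h_2$ and $h_3>0$ there. These inequalities say that $u(w),u(w')\ge v(w')$ and $u(w)+u(w')>v(w)+v(w')$. Since $t\mapsto e^{-2t}$ is convex and strictly decreasing, they give $\Delta h_3(w)>0$. This contradiction proves the claim.

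Given a subset $T$ of the circle $|w|=e^x$, reflect those of its points outside $H$ whose reflections are not in $T$. The new set $T'$ has the same measure, and $\int_Tu\le\int_{T'}v$ by the claim. A suitable $\ell$ moves any chosen point of $Z$ to the negative axis and leaves the points already there in place. After finitely many steps all of $Z$ lies on that axis. For such a set $Z'=Z$, and $h_2\le0$ shows that $u$ is a nonincreasing function of $|\theta|$. This proves the integral inequality for $Z=\{w_0,\dots,w_N\}$. As $N\to\infty$, the densities increase to those of $D$ and $D^*$ \cite{Hejhal}, which gives the first assertion. The second follows by shrinking $T$ to a point, and by continuity.
\end{proof}

\subsection{Carleman's method}
Let $V\ge0$ be smooth on $\C$ and let $R>1$. Denote by $u_R$ the solution of $\Delta u=Vu$ in $D(0,R)$ with boundary value $1$, extended by $1$ to the rest of the plane. Then $0<u_R\le1$, and $u_R$ is subharmonic in $D(0,R)$. Its outer normal derivative on $|w|=R$ is nonnegative, so
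\begin{equation}\label{eq:super}
\Delta u_R\le Vu_R\quad\text{in $\C$, in the sense of distributions.}
\end{equation}

\begin{lemma}\label{lem:carleman}
Let $a\ge1/2$ and $X=\log R$, and let $\eta\ge0$ be integrable on $(0,X)$. Suppose that for almost every $x\in(0,X)$ and all smooth positive $2\pi$-periodic functions $u$,
\begin{equation}\label{eq:form}
\int_{-\pi}^\pi\big(u'^2+e^{2x}V(e^{x+i\theta})u^2\big)\,d\theta\ge(a^2-\eta(x))\int_{-\pi}^\pi u^2\,d\theta.
\end{equation}
Then $u_R(w)\le CR^{-a}\exp\big(2\int_0^X\eta\big)$ for $|w|\le1/2$.
\end{lemma}

\begin{proof}
Let $y(x)=(\int u_R(e^{x+i\theta})^2d\theta)^{1/2}$. Differentiating $y^2$ twice and using the Cauchy--Schwarz inequality and \eqref{eq:form}, we get $y''\ge(a^2-\eta)y$. The function $q=y'/y$ is nonnegative by subharmonicity, and $q'+q^2\ge a^2-\eta$. Hence $z=(a-q)^+$ satisfies $z'\le-az+\eta$ almost everywhere. As $z(0)\le a$, integration gives $\int_0^Xz\le1+2\int_0^X\eta$. Therefore
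$$\log\frac{y(X)}{y(0)}=\int_0^Xq\ge aX-1-2\int_0^X\eta.$$
Finally, $y(X)=\sqrt{2\pi}$, and $u_R(w)\le Cy(0)$ for $|w|\le1/2$ by subharmonicity.
\end{proof}

\section{Proof of Theorem \ref{thm:dist}}\label{sec:dist}

In this section $r_0=1$ and $\eps_k\le1$. We need two lemmas. The first turns the information on the gaps into information on the hyperbolic metric.

\begin{lemma}\label{lem:metric}
Let $X>0$ and $s>1$.
\begin{enumerate}[\normalfont(a)]
\item For $|\theta|<\pi$ we have $\int_0^X\Phi(x,\theta)\,dx\le C(1+S(e^X))/\delta$.
\item The function $A(x)=\frac12\int_{-\pi}^\pi\Lambda(x,\theta)^2d\theta$ satisfies $\int_0^XA(x)^{1-2s}dx\le C_sS(e^X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J_k=[x_k-\eps_k,x_{k+1}+\eps_k]$ and $Q_k=\{(x,\theta):x\in J_k,\ \delta\le\eps_k\}$. Let $\mathcal G$ be the half-strip $\{x>0,\ |\theta|<\pi\}$ with all the $Q_k$ removed. It is open, and its closure does not meet the lines $|\theta|=\pi$.

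By \eqref{eq:landau} with the points $-r_k,-r_{k+1}$, we have $\Lambda_*\ge c/\eps_k$ on $Q_k$. If $(x,\theta)\in\mathcal G$, choose $j,k$ with $x\in I_j$ and $x+\delta\in I_k$. Since $(x,\theta)\notin Q_j\cup Q_k$, both $\eps_j$ and $\eps_k$ are less than $\delta$. So \eqref{eq:landau} with the points $-r_j,-r_{k+1}$ gives $\Lambda_*\ge c/\delta$. Thus
\begin{equation}\label{eq:boxes}
\Phi\le C\eps_k/\delta\quad\text{on }Q_k,\qquad\psi:=e^{2\Phi}-1\le C\quad\text{on }\overline{\mathcal G}.
\end{equation}
By \eqref{eq:Phi}, $\Delta\psi\ge2e^{2\Phi}\Delta\Phi=2\Lambda_0^2\psi$. We compare $\psi$ with a solution of the corresponding linear equation.

The Poisson kernel of the strip with pole at $\xi+i\pi$ is a multiple of
$$P_\xi(x,\theta)=\frac{\cos(\theta/2)}{\cosh((x-\xi)/2)-\sin(\theta/2)}.$$
Put $K_\xi(x,\theta)=P_\xi(x,\theta)^2+P_\xi(x,-\theta)^2$. Directly from the formula,
$$K_\xi\ge\frac c{\delta^2}\quad\text{if }|x-\xi|\le\delta,\qquad\int_0^XK_\xi(x,\theta)\,dx\le\frac C\delta\min(1,e^{X-\xi}).$$
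Define
$$U=\int_{-1}^1K_\xi\,d\xi+\sum_k\eps_k\int_{J_k}K_\xi\,d\xi.$$
The series converges locally uniformly, and $\Delta U=2\Lambda_0^2U$ by \eqref{eq:power}. Since $\sum_{x_k>X}\eps_ke^{X-x_k}\le C$, we have $\int_0^XU\,dx\le C(1+S(e^X))/\delta$. It remains to show that $\Phi\le CU$ for $x>0$.

The lower bound for $K_\xi$ gives $U\ge c\eps_k/\delta$ on $Q_k$ and $U\ge c$ on $x=0$. By \eqref{eq:boxes}, $\Phi\le CU$ on every $Q_k$, and $\psi\le CU$ on $\partial\mathcal G$. On $\mathcal G$, the function $\psi-CU$ is bounded above and is subharmonic where it is positive. Its positive part, extended by zero, is a bounded subharmonic function in the plane, and so it vanishes. Hence $\Phi\le\psi\le CU$ on $\mathcal G$.

(b) Let $x\in I_k$. Choose $j$ with $1\le x_j-x_k\le2$, so that $|w_j-w_k|\asymp r_k$. On the arc $\eps_k\le\theta-\arg w_k\le2\eps_k$ we have $|w-w_k|\asymp\eps_kr_k$, and \eqref{eq:landau} gives $1/\Lambda\le C\eps_k\log(e/\eps_k)$. Therefore $1/A(x)\le C\eps_k\log^2(e/\eps_k)$. As $2s-1>1$, this implies $A(x)^{1-2s}\le C_s\eps_k$. Now integrate over $I_k$ and sum.
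\end{proof}

For the slit plane, the lowest Dirichlet eigenvalue of $-\partial_\theta^2+s(s-1)\Lambda_0^2$ is $s^2/4$. The second lemma shows that this value survives, up to two errors, when we control only the logarithmic integrals of the density and impose no boundary condition.

\begin{lemma}\label{lem:eigen}
Let $1<s\le41/40$ and $\beta=s(s-1)$. Let $L>0$ be continuous and $\phi\ge0$ integrable on $[0,\pi]$, and suppose that
\begin{equation}\label{eq:major}
\int_0^t\Big(\log\frac L{\Lambda_0}+\phi\Big)d\theta\ge0,\qquad0\le t\le\pi.
\end{equation}
Put $A=\int_0^\pi L^2d\theta$ and $E=\int_0^\pi\phi\,\delta^{2s-2}d\theta$. Then every nonincreasing Lipschitz function $u\ge0$ on $[0,\pi]$ satisfies
$$Q(u):=\int_0^\pi\Big(u'^2+\beta L^2u^2-\frac{s^2}4u^2\Big)d\theta\ge-C_s\big(E+A^{1-2s}\big)\int_0^\pi u^2d\theta.$$
\end{lemma}

\begin{proof}
Integrals are over $[0,\pi]$ unless indicated. By approximation and homogeneity, we may assume that $u$ is strictly decreasing and that $u=\tau+v$ with $\tau\ge0$, $v(0)=1$ and $v(\pi)=0$. Put
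$$u_0=\cos^s(\theta/2),\qquad\mu=\Lambda_0u_0=\tfrac12\cos^{s-1}(\theta/2),\qquad g=v/u_0,\qquad G(\theta)=\int_0^\theta|g'|.$$
Then $\mu$ is decreasing, $g(0)=1$, and
\begin{equation}\label{eq:u0}
u_0''=(\beta\Lambda_0^2-s^2/4)u_0,\qquad u_0'(0)=u_0'(\pi)=0.
\end{equation}

\emph{Step 1: the model form.} Since $v^2u_0'/u_0$ vanishes at both endpoints, integration by parts gives
$$\int\Big(v'^2+\beta\Lambda_0^2v^2-\frac{s^2}4v^2\Big)=\int u_0^2g'^2.$$
We have $g'=\Oh(\delta^{-s})$, so $\mu G$ is bounded. Also $\int_\theta^\pi\mu^2\le\delta\mu(\theta)^2\le\frac\pi2\mu(\theta)u_0(\theta)$. By Fubini's theorem, $\int\mu^2G^2\le\pi\int\mu G\,u_0|g'|$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:model}
\int\Big(v'^2+\beta\Lambda_0^2v^2-\frac{s^2}4v^2\Big)\ge\frac1{\pi^2}\int\mu^2G^2.
\end{equation}

\emph{Step 2: replacing $\Lambda_0$ by $L$.} Let $g_1(\theta)=\min_{[0,\theta]}g$ and $W=\mu g_1$. On $[0,\pi)$ we have $0<g_1\le1$, and each of $|g-1|$, $1-g_1$, $g-g_1$ is at most $G$. The weight $W^2$ is nonincreasing and at most $\delta^{2s-2}$, so \eqref{eq:major} implies
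\begin{equation}\label{eq:weight}
\int W^2\log\frac L{\Lambda_0}\ge-\int W^2\phi\ge-E.
\end{equation}
We use the elementary inequalities
$$y^2\ge1+2\log y+(y-1)^2\quad(y>0),\qquad1+2\log y\ge y^2-2(y-1)^2\quad(y\ge1).$$
Apply the first with $y=Lv/W=(L/\Lambda_0)(g/g_1)$ and the second with $y=g/g_1$. After multiplication by $W^2$, they give
$$L^2v^2\ge2W^2\log\frac L{\Lambda_0}+\Lambda_0^2v^2-2\mu^2G^2+(Lv-W)^2.$$
Integrate, and use \eqref{eq:model}, \eqref{eq:weight} and $3\beta\le\pi^{-2}$. We obtain
\begin{equation}\label{eq:Qv}
Q(v)\ge\beta Y-2\beta E,\qquad\text{where }Y=\int\big(\mu^2G^2+(Lv-W)^2\big).
\end{equation}

\emph{Step 3: restoring the constant $\tau$.} We have
\begin{equation}\label{eq:expand}
Q(u)=Q(v)+2\tau\int(\beta L^2-s^2/4)v+\tau^2(\beta A-\pi s^2/4).
\end{equation}
To bound the middle term, note that $L^2\ge2L\Lambda_0-\Lambda_0^2$, whence
$$L^2v\ge\Lambda_0(2Lv-\mu g)\ge\Lambda_0^2u_0-\Lambda_0\big(2|Lv-W|+3\mu G\big).$$
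Let $0<t\le1$. We integrate this over $[0,\pi-t]$ and use $L^2v\ge0$ on the remaining interval. Since $\int_0^{\pi-t}\Lambda_0^2\le C/t$ and $\int_{\pi-t}^\pi\Lambda_0^2u_0\le C_st^{s-1}$, the result is
$$\int L^2v\ge\int\Lambda_0^2u_0-C_st^{s-1}-C\sqrt{Y/t}.$$
Moreover, $v\le u_0+2\mu G$ gives $\int v\le\int u_0+C\sqrt Y$. The leading terms cancel, because $\int(\beta\Lambda_0^2-s^2/4)u_0=0$ by \eqref{eq:u0}. Thus
$$\int(\beta L^2-s^2/4)v\ge-C_s\big(t^{s-1}+\sqrt{Y/t}\big).$$
Insert this and \eqref{eq:Qv} in \eqref{eq:expand}. By the inequality of arithmetic and geometric means, there is $K_s>0$ such that
$$Q(u)\ge-2\beta E-t^{2s-1}+\beta\tau^2(A-K_s/t),\qquad0<t\le1.$$

If $A\ge K_s$, the choice $t=K_s/A$ gives $Q(u)\ge-C_s(E+A^{1-2s})$. This suffices: either $Q(u)\ge0$, or $1=(\int u')^2\le\pi\int u'^2\le\pi\int u^2$. If $A<K_s$, the lemma follows from the trivial bound $Q(u)\ge-\int u^2$.
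\end{proof}

We also record the bound for the maximum modulus. Put $B(x)=\int_0^x\Lambda_*(t,0)\,dt$ for $x\ge0$. Since $\Lambda_*(t,0)=\frac12e^{-\Phi(t,0)}$, the function $x-2B(x)$ is nondecreasing, and Lemma \ref{lem:metric}(a) gives
\begin{equation}\label{eq:B}
0\le x-2B(x)\le C(1+S(e^x)).
\end{equation}
For $f\colon\D\to D$, Lemma \ref{lem:sym} and the Schwarz--Pick lemma show that
\begin{equation}\label{eq:lip}
B(\log^+|f|)\ \text{ is $1$-Lipschitz for the hyperbolic distance of }\D.
\end{equation}
So if $|f(0)|\le1$ and $M_\infty(r,f)\ge R>1$, then $B(\log R)\le\log\frac{1+r}{1-r}$, and hence
\begin{equation}\label{eq:max}
R^{1/2}(1-r)\le Ce^{CS(R)}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:dist}]
Let $w_k$ be values omitted by $f$ with $|w_k|=r_k$. If the set in the statement is nonempty, then \eqref{eq:max} holds, so the estimate for one $s$ implies it for all larger $s$. We may therefore assume $s\le41/40$.

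Choose a smooth $\chi\colon\C\to[0,1]$ that vanishes near each $w_k$ and equals $1$ outside the annuli $|x-x_k|<2^{-k}$. Then $V=\beta\chi\lambda_D^2$, with $\beta=s(s-1)$, is smooth on $\C$. We check \eqref{eq:form} with $a=s/2$. The values of $x$ belonging to these annuli have total measure at most $4$, and for them we take $\eta(x)=s^2/4$.

For any other $x>0$, let $L$ be the symmetric increasing rearrangement of $\Lambda(x,\cdot)$. Replace $\Lambda$ by $L$, and $u$ by its symmetric decreasing rearrangement, which is Lipschitz. By the P\'olya--Szeg\H o and Hardy--Littlewood inequalities on the circle \cite{BaBook}, this does not increase $\int(u'^2+\beta\Lambda^2u^2)$, and it preserves $\int u^2$. By Lemma \ref{lem:sym}, $L$ satisfies \eqref{eq:major} with $\phi=\Phi(x,\cdot)$. So Lemma \ref{lem:eigen} gives \eqref{eq:form} with
$$\eta(x)=C_s\Big(\int_0^\pi\Phi(x,\theta)\,\delta^{2s-2}d\theta+A(x)^{1-2s}\Big).$$
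As $\delta^{2s-3}$ is integrable, Lemma \ref{lem:metric} yields $\int_0^{\log R}\eta\le C_s(1+S(R))$. By Lemma \ref{lem:carleman},
\begin{equation}\label{eq:uR}
u_R(f(0))\le C_se^{C_sS(R)}R^{-s/2}.
\end{equation}

We now return to the disc. By \eqref{eq:super} and the Schwarz--Pick lemma,
$$\Delta(u_R\circ f)\le\beta\lambda_\D^2\,(u_R\circ f)$$
in the sense of distributions. The radial function $v(z)=\int_\T u_R(f(z\xi))\,dm(\xi)$ satisfies the same inequality. By \eqref{eq:power}, the radial function
$$\varphi(z)=\int_\T\Big(\frac{1-|z|^2}{|\xi-z|^2}\Big)^sdm(\xi)$$
satisfies it with equality. Also $\varphi(0)=1$ and $\varphi(r)\le(2/(1-r))^{s-1}$. The difference $v(r)\varphi/\varphi(r)-v$ vanishes on $|z|=r$ and is subharmonic where it is positive, so it is nonpositive at $0$. Since $u_R=1$ for $|w|\ge R$, we conclude that
$$m\{\xi:|f(r\xi)|\ge R\}\le v(r)\le\varphi(r)\,u_R(f(0)).$$
Together with \eqref{eq:uR}, this is the required estimate.
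\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Assume (a), and let $f\in\F$. After discarding finitely many radii and rescaling, we may suppose that $r_0=1$, $\eps_k\le1$ and $|f(0)|\le1/2$. The function $S$ is bounded, so \eqref{eq:max} gives $M_\infty(r,f)\le C(1-r)^{-2}$. Given $p>1/2$, choose $1<s<2p$. By Theorem \ref{thm:dist},
$$M_p(r,f)^p\le1+C(1-r)^{1-s}\int_1^{C(1-r)^{-2}}R^{p-1-s/2}\,dR\le C(1-r)^{1-2p}.$$
This proves (c) and (d). Taking $p=1$ and $r=1-1/n$ in $|a_n|\le r^{-n}M_1(r,f)$ gives (b).

Conversely, (b) implies that $M_\infty(r,f)=\Oh((1-r)^{-2})$ for all $f\in\F$. So does (d), by the standard inequality $M_\infty(r,f)\le C(1-r)^{-1/p}M_p(\frac{1+r}2,f)$. Suppose that $\sum\eps_k^2=\infty$, and rescale so that $r_0=1$. We show that this bound fails for a universal covering map $F\colon\D\to D^*$ with $F(0)=1$.

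Put $\Psi=1-e^{-2\Phi}=1-\Lambda_*^2/\Lambda_0^2$. Then $0\le\Psi\le1$, and \eqref{eq:Phi} gives
\begin{equation}\label{eq:Psi}
-\Delta\Psi+2\Lambda_0^2\Psi\ge2\Lambda_0^2\Psi^2.
\end{equation}
For $x$ in the middle half of $I_k$, comparison with the annulus $r_k<|w|<r_{k+1}$ shows that $\Lambda_*\le5/\eps_k$. Hence $\Psi\ge3/4$ if in addition $\delta\le\eps_k/10$, and
\begin{equation}\label{eq:div}
\iint_{x>0}\Psi^2\,dx\,d\theta\ge c\sum_k\eps_k\min(\eps_k,1)=\infty.
\end{equation}

The function $g(\theta)=1-\frac\delta2\cot\frac\delta2$ satisfies $g\asymp\delta^2$ and $g'=\Oh(\delta)$, and $-g''+2\Lambda_0^2g$ is the point mass $\pi/2$ at $\theta=0$. For $X>1$, let $0\le\chi\le1$ be smooth, supported in $[0,X+1]$ and equal to $1$ on $[1,X]$, with $|\chi''|\le C$. We test \eqref{eq:Psi} against $\chi(x)g(\theta)$. This is legitimate because $\Psi$ is bounded, so that cutting off $g$ at distance $t$ from $\pm\pi$ produces an error $\Oh(t)$. Since $g\Lambda_0^2\ge c$, we get
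$$\frac\pi2\int_0^{X+1}\Psi(x,0)\,dx+C\ge c\iint_{1<x<X}\Psi^2\,dx\,d\theta.$$
By \eqref{eq:div}, $\int_0^\infty\Psi(x,0)\,dx=\infty$. As $1-2\Lambda_*(x,0)\ge\Psi(x,0)/2$, it follows that $X-2B(X)\to\infty$, where $B(X)=\int_0^X\Lambda_*(x,0)\,dx$ is the hyperbolic length of $[1,e^X]$ in $D^*$. Lifting this segment, we find $z_X\in\D$ with $F(z_X)=e^X$ and $1-|z_X|\ge e^{-B(X)}$. Thus $(1-|z_X|)^2|F(z_X)|\to\infty$.
\end{proof}

If we assume only $\eps_k\to0$, then $S(R)=o(\log R)$, and the first paragraph of this proof recovers the bound $a_n=\Oh(n^{1+\eps})$ of \cite{BR}.

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:asymp}

We divide the circle into major and minor arcs, as in \cite{Hreg}. The minor arcs are controlled by Theorem \ref{thm:main} with an exponent smaller than $p$.

\begin{proof}[\bf Proof of Theorem \ref{thm:asymp}]
Normalize $f$ as in Section \ref{sec:main}. By \eqref{eq:B}, the nondecreasing function $x-2B(x)$ has a finite limit $b$. Then $\Gamma(t)=\exp(b+2B(\log^+t))$ satisfies $\Gamma(t)/t\to1$ as $t\to\infty$. Put
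$$H(r,\xi)=\Big(\frac{2(1-r)}{1+r}\Big)^2\Gamma(|f(r\xi)|).$$
This function is continuous, and by \eqref{eq:lip} it is nonincreasing in $r$. Since $(1-r)^2|f(r\xi)|$ is bounded, its difference from $H(r,\xi)$ tends to $0$ uniformly as $r\to1$. Hence $\alpha(\xi)$ exists, equals $\inf_rH(r,\xi)$, and is bounded.

Suppose that $\alpha(\xi)>0$, and consider $f((1-tz)\xi)/f((1-t)\xi)$ on compact subsets of $\{\RE z>0\}$ as $t\to0^+$. By \eqref{eq:lip} and $\Gamma(t)\sim t$, these functions are locally bounded, and every limit function $F$ is zero-free with $|F'/F|\le2/\RE z$. For $x>0$ we have $|F(x)|=x^{-2}$, so $\RE(F'/F)(x)=-2/x$. This forces $(F'/F)(x)=-2/x$, and since $F(1)=1$ we get $F(z)=z^{-2}$. In particular,
\begin{equation}\label{eq:local}
\frac{f(r\xi e^{i(1-r)y})}{f(r\xi)}\longrightarrow\frac1{(1-iy)^2}\qquad(r\to1),
\end{equation}
uniformly for bounded real $y$. Applying \eqref{eq:local} at finitely many points at a time and using Theorem \ref{thm:main}(c), we see that $\sum_\xi\alpha(\xi)^p<\infty$ for every $p>1/2$.

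Fix $\eta>0$. The set $Z=\{\xi:\alpha(\xi)\ge\eta\}$ is finite. Take any $K>0$ with $\sup\alpha<\eta(1+K^2)$, and call $\{\xi e^{i(1-r)y}:|y|\le K\}$, for $\xi\in Z$, the major arcs. We claim that $H(r,\cdot)<\eta$ off these arcs when $r$ is close to $1$. Otherwise there are $\rho_j\to1$ and points $\zeta_j\to\xi$ off the corresponding arcs with $H(\rho_j,\zeta_j)\ge\eta$. Monotonicity and continuity give $H(r,\xi)\ge\eta$ for all $r$, so $\xi\in Z$. We can then write $\zeta_j=\xi e^{\pm iK(1-\rho_j')}$ with $\rho_j'<\rho_j$ and $\rho_j'\to1$. By \eqref{eq:local},
$$\eta\le H(\rho_j',\zeta_j)\longrightarrow\frac{\alpha(\xi)}{1+K^2}<\eta,$$
a contradiction.

So for $r$ close to $1$ we have $|f(r\zeta)|\le2\eta(1-r)^{-2}$ off the major arcs. Fix $1/2<q<p$. The integral of $|f(r\zeta)|^p$ off these arcs is at most
\begin{equation}\label{eq:minor}
\big(2\eta(1-r)^{-2}\big)^{p-q}M_q(r,f)^q\le C\eta^{p-q}(1-r)^{1-2p},
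\end{equation}
with $C$ independent of $\eta$ and $K$. Use \eqref{eq:local} on the major arcs, and let $r\to1$, $K\to\infty$ and $\eta\to0$ in this order. This gives the formula for the means.

For the coefficients, write $a_n=r^{-n}\int_\T f(r\zeta)\zeta^{-n}dm(\zeta)$ with $r=1-1/n$. By \eqref{eq:local}, the major arc at $\xi$ contributes to $a_n/n$ the amount
$$\alpha(\xi)e^{i\vartheta_n(\xi)}\xi^{-n}\,\frac1{2\pi}\int_{-K}^K\frac{e^{1-iy}}{(1-iy)^2}\,dy+o(1).$$
The integral tends to $2\pi$ as $K\to\infty$, by the residue theorem. The rest of the circle contributes $\Oh(\eta^{1-q})$, by \eqref{eq:minor} with $p=1$. Since $\sum\alpha(\xi)<\infty$, the same passage to the limit completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:hardy}}\label{sec:hardy}

\begin{proof}[\bf Proof of Theorem \ref{thm:hardy}]
Let $f\colon\D\to\Omega$ be holomorphic, and put $L_k=\log(2d_k/\Capac E_k)\ge\log2$. After discarding finitely many terms and rescaling, we may assume that $r_0=1$, $|f(0)|\le1/2$, $\eps_k\le10^{-2}$ and $|d_{k+1}/d_k-1|\le10^{-3}$. Let $B_k=D(w_k,6d_k)$. The doubled discs $2B_k$ lie in $\{r_k/2<|w|<2r_k\}$. Two of them can meet only if their indices differ by at most $30$, and then their radii are comparable.

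Take a smooth $0\le\chi\le1$, equal to $1$ on $D(0,2)$ and supported in $D(0,3)$. For $R>2$ and a small absolute constant $\gamma\in(0,1)$, to be chosen, set
$$V_k(w)=\frac\gamma{L_kd_k^2}\,\chi\Big(\frac{w-w_k}{d_k}\Big),\qquad V=\sum_{r_k\le R/2}V_k.$$
If $x\in I_k$ and $r_k\le R/2$, then $A=\int e^{2x}V(e^{x+i\theta})\,d\theta\ge\gamma/(\eps_kL_k)$. For a positive periodic $u$ with minimum $\tau$, Wirtinger's inequality bounds the left side of \eqref{eq:form} below by
$$\frac14\int(u-\tau)^2+A\tau^2\ge\Big(\frac14-\frac\pi{8A}\Big)\int u^2.$$
For $\log(R/2)<x<\log R$ we take $\eta(x)=1/4$. Since $\eps_kL_k\to0$, Lemma \ref{lem:carleman} gives
\begin{equation}\label{eq:half}
u_R(f(0))\le CR^{-1/2}\exp\Big(\frac C\gamma\sum_{r_k\le R}\eps_k^2L_k\Big)=R^{-1/2+o(1)}.
\end{equation}

We now move the Riesz mass of $u_R$ onto the sets $E_k$. Let $r_k\le R/2$. Since $V\le Cd_k^{-2}$ on $2B_k$, Harnack's inequality gives $u_R\asymp u_R(w_k)$ on $B_k$. So the measure $\mu_k$ with density $V_ku_R$ has mass $\|\mu_k\|\le C\gamma u_R(w_k)/L_k$. Let $\nu_k$ be the equilibrium measure of $E_k$, and let $G_k$ be the Green operator of $-\Delta$ in $B_k$. Frostman's theorem \cite[Theorem 3.3.4]{Ra} says that $\int\log|w-\zeta|\,d\nu_k(\zeta)\ge\log\Capac E_k$ for all $w$, so $G_k\nu_k\le CL_k$. Put
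$$p_k=G_k\mu_k-M\|\mu_k\|\,G_k\nu_k\quad\text{in }B_k,\qquad p_k=0\quad\text{elsewhere}.$$
Both measures live in $\overline{D(w_k,3d_k)}$. By Harnack's inequality in the pole of the Green function, $p_k\le0$ near $\partial B_k$ if $M$ is a large absolute constant. Then $p_k$ is superharmonic across $\partial B_k$, and $\Delta p_k\le-V_ku_R$ off $E_k$. Also $p_k\ge-CM\gamma u_R$ on $B_k$.

By the bounded overlap of the discs, we can fix $\gamma$ so that $v=u_R+\sum_{r_k\le R/2}p_k$ is nonnegative. By \eqref{eq:super}, $v$ is superharmonic in $\Omega$. It equals $1$ for $|w|\ge R$ and agrees with $u_R$ at $f(0)$. Hence, for all $r<1$,
$$m\{\xi:|f(r\xi)|\ge R\}\le\int_\T v(f(r\xi))\,dm(\xi)\le u_R(f(0)).$$
By \eqref{eq:half}, $M_p(r,f)$ is bounded for every $p<1/2$.
\end{proof}

\end{document}
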